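\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\res}{\upharpoonright}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\dom}{dom}

\title{Definability of Tight Mad Families when $\mathfrak b<\mathfrak a$}
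\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\fb<\fa$ is consistent with the existence of a lightface $\Pi^1_2$ tight mad family, answering a question of Fischer and Millhouse. For every regular uncountable cardinal $\kappa$ of $L$ we obtain such a family in a model of $\fb=\kappa<\fa=\fc=\kappa^+$ which also has a $\Delta^1_3$ wellorder of the reals. The complexity of the family is optimal.
\end{abstract}

\section{Introduction}

This article concerns the definability of mad families in models where the almost disjointness number $\fa$ exceeds the bounding number $\fb$. For an almost disjoint family $\cA$, let $\cI(\cA)$ be the ideal generated by $\cA$ and the finite sets. An infinite almost disjoint family $\cA$ is \emph{tight} if for any countably many sets outside $\cI(\cA)$ there is a single member of $\cA$ which has infinite intersection with each of them. Tight families are maximal.

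Friedman and Zdomskyy \cite{FZ} obtained a $\Pi^1_2$ tight mad family together with $\fb=\fc=\aleph_2$, and Fischer, Friedman and Zdomskyy \cite{FFZ} did so with $\fb=\fc=\aleph_3$. Fischer and Millhouse \cite{FM} obtained one of size $\aleph_2$ together with $\fa=\aleph_1$. All these models satisfy $\fb=\fa$. On the other hand, Shelah's inequality $\aleph_1=\fb<\fa$ from \cite{Sh} is compatible with a $\Delta^1_3$ wellorder of the reals, by Fischer and Friedman \cite{FF}. Fischer and Millhouse ask in \cite[Question 6.1]{FM} whether $\fb<\fa$ is consistent with a $\Pi^1_2$ (tight) mad family. We give a positive answer, including tightness. The method of Brendle and Khomskii \cite{BK}, which builds large definable mad families out of perfect sets, is not available here, since a tight family contains no perfect set.

To obtain $\fb<\fa$ one destroys all small mad families and preserves an unbounded sequence $\vec f$. A tight family which is built along the way must stay extendable, by sets meeting all positive sets, without bounding $\vec f$. We ensure this by keeping its dual filter \emph{$\vec f$-good}, a covering property given in Definition \ref{def:good}. We prove two theorems.

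\begin{theorem}\label{thm:A}
Let $\kappa=\fc$ be regular, let $\vec f$ be a $\le^*$-increasing sequence of length $\kappa$, and let $\cF$ be an $\vec f$-good filter. Then for every infinite almost disjoint family $\cB$ there is a $\sigma$-centered forcing of size $\kappa$ which forces that $\cB$ is not maximal and that $\cF$ is still $\vec f$-good.
\end{theorem}

\begin{theorem}\label{thm:B}
Assume $V=L$ and let $\kappa$ be regular and uncountable. There is a cofinality preserving extension in which $\fb=\kappa<\fa=\fc=\kappa^+$, there is a lightface $\Pi^1_2$ tight mad family, and the reals have a lightface $\Delta^1_3$ wellorder. For $\kappa=\aleph_1$ it is a ccc extension.
\end{theorem}

No tight mad family in these models is $\mathbf\Sigma^1_2$ (Fact \ref{fact:optimal}). We are not aware of an earlier model of $\aleph_1=\fb<\fa$ which is known to contain a tight mad family, definable or not.

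Section 2 proves Theorem \ref{thm:A}. Section 3 sets up a ccc coding which can be interleaved with arbitrary $\sigma$-centered forcings and which preserves goodness. Section 4 combines the two to prove Theorem \ref{thm:B}. We assume familiarity with finite support iterations and with definability in $L$, for which see \cite{J}. Throughout, $P(\omega)$ is identified with $2^\omega$, and filters are proper filters on $\omega$ containing the cofinite sets.

\section{Preservation Results}

In this section $\kappa$ is regular and uncountable, and $\vec f=(f_\xi:\xi<\kappa)$ is a $\le^*$-increasing sequence of strictly increasing functions in $\omega^\omega$.

\subsection{Good sets}

The following notion is a version for arbitrary sets of the $B$-Canjar property of filters \cite{GHM}. Its treatment by open covers follows \cite{CRZ}.

\begin{definition}\label{def:good}
Let $S$ be a subset of a finite power of $P(\omega)$. An \emph{array for $S$} is a family $(O_{n,k}:n,k<\omega)$ of open sets such that $O_{n,k}\subseteq O_{n,k+1}$ and $S\subseteq\bigcup_kO_{n,k}$ for all $n$. An ordinal $\xi<\kappa$ \emph{serves} the array if every $z\in S$ lies in $O_{n,f_\xi(n)}$ for infinitely many $n$. We call $S$ \emph{$\vec f$-good}, or just \emph{good}, if every array for $S$ is served by some $\xi<\kappa$.
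\end{definition}

If $\xi$ serves an array, so does every larger ordinal below $\kappa$. Hence fewer than $\kappa$ many arrays for good sets are served by a single ordinal. If $\vec f$ is unbounded then singletons are good. Conversely, if some nonempty set is good then $\vec f$ is unbounded.

\begin{fact}\label{fact:closure}
The class of good sets is closed under relatively closed subsets, coordinate projections, products with $P(\omega)$, and unions of fewer than $\kappa$ sets.
\end{fact}

\begin{proof}
Given an array for $S\cap C$ with $C$ closed, add the complement of $C$ to each of its members. Given an array for a projection of $S$, pull it back. Given an array for $S\times P(\omega)$, the sets $\{z:\{z\}\times P(\omega)\subseteq O_{n,k}\}$ form an array for $S$ by compactness. The case of unions follows from the regularity of $\kappa$.
\end{proof}

We note two consequences. If $\cF$ is a good filter then $\cF\times\cF$ is good, being a projection of $\{(F,F_0,F_1):F\in\cF,\ F\subseteq F_0\cap F_1\}$. Similarly, if $S\subseteq P(\omega)$ is good and $A\subseteq\omega$, then the upward closure of $\{F\cap A:F\in S\}$ is good.

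Let $Z\subseteq[\omega]^{<\omega}\times[\omega]^{<\omega}$. A pair $(U,F)$ \emph{accepts} $Z$ if there is $(s,t)\in Z$ with $s\subseteq U$ and $t\subseteq F$. Write $Z\res k=Z\cap(P(k)\times P(k))$.

\begin{lemma}\label{lem:criterion}
Let $\cU$ and $\cF$ be filters. Suppose that for every sequence $(Z_n:n<\omega)$ such that each member of $\cU\times\cF$ accepts each $Z_n$, there is $\xi<\kappa$ such that each member of $\cU\times\cF$ accepts $Z_n\res f_\xi(n)$ for infinitely many $n$. Then $\cU\times\cF$ is good.
\end{lemma}

\begin{proof}
Given an array for $\cU\times\cF$, let $Z_n$ consist of the pairs $(s,t)$ with $s\ne\emptyset$ such that $O_{n,\max s}$ contains all $(U,F)$ with $s\subseteq U$ and $t\subseteq F$.

Let $(U,F)\in\cU\times\cF$. The set of pairs $(U',F')$ with $U'\supseteq U$ and $F'\supseteq F$ is a compact subset of $\cU\times\cF$, so it is included in some $O_{n,k}$. By compactness again, $(U\cap m,F\cap m)\in Z_n$ for all large $m$. So $(U,F)$ accepts $Z_n$. Any pair which accepts $Z_n\res k$ lies in $O_{n,k}$. Hence the ordinal $\xi$ given by the hypothesis serves the array.
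\end{proof}

Mathias forcing $\MM(\cU)$ consists of the pairs $(s,U)\in[\omega]^{<\omega}\times\cU$. Here $(s',U')\le(s,U)$ if $s'$ end-extends $s$, $s'\setminus s\subseteq U$ and $U'\subseteq U$. It is $\sigma$-centered and adds an infinite set almost included in each member of $\cU$.

When we say that a ground model set $S$ stays good in an extension, we mean the same set $S$ and all arrays of the extension. The letter $I$ ranges over basic open sets.

\begin{lemma}\label{lem:forcing}
\begin{enumerate}
\item A good set stays good after forcing with a poset of size less than $\kappa$.
\item If $\cU$ is a filter and $\cU\times S$ is good, then $S$ stays good after forcing with $\MM(\cU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\dot O_{n,k})$ be a name for an array for $S$.

(1) For each condition $p$ let $O^p_{n,k}$ be the union of all $I$ such that some $q\le p$ forces $I\subseteq\dot O_{n,k}$. These are fewer than $\kappa$ arrays for $S$. An ordinal serving all of them is forced to serve $(\dot O_{n,k})$, by density.

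(2) For $s\in[\omega]^{<\omega}$ put $(U,z)\in O^s_{n,k}$ if there are $I\ni z$ and a condition $(s',U')$ forcing $I\subseteq\dot O_{n,k}$, such that $s'$ end-extends $s$ and $s'\setminus s\subseteq U$. These are countably many arrays for $\cU\times S$. Let $\xi$ serve all of them.

Given a condition $(s,U)$, $z\in S$ and $m<\omega$, pick $n\ge m$ with $(U,z)\in O^s_{n,f_\xi(n)}$, witnessed by $(s',U')$. Then $(s',U\cap U')$ extends $(s,U)$ and forces $z\in\dot O_{n,f_\xi(n)}$.
\end{proof}

\subsection{Destroying a mad family while keeping a filter good}

By Lemma \ref{lem:forcing}(2), Theorem \ref{thm:A} follows from the next theorem. Its proof adapts the dichotomy behind the known proofs of the consistency of $\fb<\fa$ (see \cite{Sh,B,BR}). The unions of compact sets used there are replaced by families of compact sets parametrized by $\cF$.

\begin{theorem}\label{thm:destroy}
Assume $\fc\le\kappa$. Let $\cF$ be a good filter and let $\cB$ be an infinite almost disjoint family. Then there is a filter $\cU$ such that $\cU\times\cF$ is good and $\omega\setminus b\in\cU$ for all $b\in\cB$.
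\end{theorem}

\begin{proof}
Let $\cD$ be the filter generated by the complements of the members of $\cB$. Call a filter $\cG$ \emph{tame} if $\cG\times\cF$ is good. By Fact \ref{fact:closure}, the cofinite filter is tame, and so is the union of an increasing chain of fewer than $\kappa$ tame filters.

Call $K\subseteq P(\omega)^2$ \emph{monotone} if it is closed and if $(Y,F)\in K$ and $F'\subseteq F$ imply $(Y,F')\in K$. Put $K[\cF]=\{Y:\exists F\in\cF\ (Y,F)\in K\}$.

\begin{claim}
Let $\cG$ be tame and let $K_m$, $m<\omega$, be monotone. If $\cG\cup\bigcup_mK_m[\cF]$ generates a filter $\cG'$, then $\cG'$ is tame.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $m_1,\dots,m_l$. Consider the tuples $(G,F,Y_1,\dots,Y_l,G',F')$ in $\cG\times\cF\times P(\omega)^{l+2}$ such that $(Y_i,F)\in K_{m_i}$ for all $i$, $G\cap\bigcap_iY_i\subseteq G'$ and $F\subseteq F'$. They form a relatively closed set, so the projection to the last two coordinates is good. By monotonicity, $\cG'\times\cF$ is the union of these countably many projections.
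\end{proof}

Taking $K_m=\{Y\}\times P(\omega)$, we see that adjoining one set to a tame filter preserves tameness, provided the result is a filter.

Suppose for a contradiction that no tame filter includes $\cD$. Call $\cG$ \emph{compatible} if $\cG\cup\cD$ generates a filter. Call a set \emph{$\cG$-positive} if it meets every member of $\cG$. Then:
\begin{itemize}
\item[$(*)$] If $\cG$ is tame and compatible, then infinitely many members of $\cB$ are $\cG$-positive.
\end{itemize}
Otherwise, adjoining to $\cG$ the complement of the union of the positive members gives a tame filter which includes $\cD$.

We build an increasing chain $(\cG_i:i<\kappa)$ of tame compatible filters. We start with the cofinite filter and take unions at limits. As $\fc\le\kappa$, we can treat each sequence $(Z_n:n<\omega)$ of subsets of $[\omega]^{<\omega}\times[\omega]^{<\omega}$ at some step. Let $(Z_n)$ be treated at step $i$, and write $\cG=\cG_i$. For any $Z$, the set
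\[
K(Z)=\{(Y,F):(\omega\setminus Y,F)\text{ does not accept }Z\}
\]
is monotone. It shrinks as $Z$ grows, and $K(Z)=\bigcap_kK(Z\res k)$.

\medskip
\emph{Case 1.} For some $n$ and $Y\in K(Z_n)[\cF]$, the set $\cG\cup\cD\cup\{\omega\setminus Y\}$ generates a filter. We obtain $\cG_{i+1}$ by adjoining $\omega\setminus Y$ to $\cG$.

\medskip
\emph{Case 2.} Otherwise. Then each $K(Z_n)[\cF]$ is included in the filter generated by $\cG\cup\cD$. So $\cG\cup\bigcup_nK(Z_n)[\cF]$ generates a compatible filter $\cG'$, which is tame by the Claim. By $(*)$, fix distinct $\cG'$-positive sets $b_j\in\cB$, $j<\omega$.

For $j,l,r<\omega$ let $O^{j,l,r}_{n,k}$ be the set of pairs $(G,F)$ for which there are no $Y_1,\dots,Y_l$ satisfying
\[
(Y_1,F),\dots,(Y_l,F)\in K(Z_n\res k)\quad\text{and}\quad G\cap b_j\cap Y_1\cap\dots\cap Y_l\subseteq r.
\]
These sets are open, as complements of projections of compact sets, and they increase with $k$. If $(G,F)\in\cG\times\cF$, then there are no such $Y_1,\dots,Y_l$ with $Z_n$ in place of $Z_n\res k$, because $b_j$ is $\cG'$-positive. By compactness, $(G,F)\in O^{j,l,r}_{n,k}$ for some $k$. So we have countably many arrays for $\cG\times\cF$. Let $\xi$ serve all of them, and put
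\[
Z^*_m=\bigcup_{n\ge m}Z_n\res f_\xi(n).
\]

Let $G\in\cG$ and $Y_1,\dots,Y_l\in\bigcup_mK(Z_m^*)[\cF]$. We check that $G\cap b_j\cap Y_1\cap\dots\cap Y_l$ is infinite for every $j$. There are a single $m$ and a single $F\in\cF$ with $(Y_1,F),\dots,(Y_l,F)\in K(Z^*_m)$. Given $r$, choose $n\ge m$ with $(G,F)\in O^{j,l,r}_{n,f_\xi(n)}$. Since $K(Z_m^*)\subseteq K(Z_n\res f_\xi(n))$, the intersection is not included in $r$.

Every member of $\cD$ almost includes some $b_j$. Hence $\cG\cup\bigcup_mK(Z_m^*)[\cF]$ generates a compatible filter, and we let this be $\cG_{i+1}$. It is tame by the Claim.

\medskip
Finally let $\cU$ be generated by $\cD\cup\bigcup_{i<\kappa}\cG_i$. Suppose each member of $\cU\times\cF$ accepts each $Z_n$. Then Case 1 did not occur when $(Z_n)$ was treated. Let $\xi$ and $Z_m^*$ be as in Case 2. Every $(U,F)\in\cU\times\cF$ accepts every $Z_m^*$, since otherwise $\omega\setminus U\in K(Z^*_m)[\cF]\subseteq\cU$. So $(U,F)$ accepts $Z_n\res f_\xi(n)$ for infinitely many $n$. By Lemma \ref{lem:criterion}, $\cU$ is tame. It includes $\cD$, contrary to our assumption.
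\end{proof}

\section{Coding Results}

Our next aim is a $\Pi^1_2$ formula $\psi(x,y)$ such that, in our iterations, $\exists y\,\psi(x,y)$ holds only for the reals $x$ which we choose to code.

Fix a regular uncountable cardinal $\kappa$ of $L$. Let $W=L$ if $\kappa=\omega_1$. Otherwise let $W$ be the extension of $L$ by $\mathrm{Add}(\omega_1,\kappa^+)$. Then $W$ has the same cofinalities and the same countable sequences of ordinals as $L$, and it satisfies $\kappa^{\aleph_0}=\kappa$ and $2^\kappa=2^{\aleph_1}=\kappa^+$. The branches of $2^{<\omega_1}$ give, in $W$, uncountable sets $E_\alpha\subseteq\omega_1$ for $\alpha<\kappa^+$ whose pairwise intersections are countable.

\subsection{A sparse colouring in $L$}

Work in $L$, always making the $<_L$-least choice. Fix bijections $e_\gamma:\omega\to\gamma$ for $\omega\le\gamma<\omega_1$. Fix a $\le^*$-increasing dominating sequence $\vec g=(g_\beta:\beta<\omega_1)$ of strictly increasing functions. For infinite $\beta<\omega_1$, call $D\subseteq\omega_1$ \emph{$\beta$-sparse} if for every infinite $\gamma\le\beta$,
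\[
|D\cap\{e_\gamma(i):i<g_\beta(n)\}|\le n\quad\text{for all but finitely many }n.
\]
A $\beta$-sparse set is $\delta$-sparse whenever $\omega\le\delta\le\beta$.

\begin{fact}\label{fact:sparse}
Let $\beta$ be infinite. For $i<\omega$ let $k_i\ge1$ and let $\cX_i$ be an infinite family of pairwise disjoint $k_i$-element subsets of $\beta$. Then there are pairwise disjoint $a_i\in\cX_i$ whose union is $\beta$-sparse.
\end{fact}

\begin{proof}
List the infinite ordinals $\le\beta$ as $(\gamma_j:j<\omega)$, allowing repetitions, and put $n_i=k_0+\dots+k_i$. Choose $a_i$ disjoint from the earlier choices and from the first $g_\beta(n_i)$ values of $e_{\gamma_j}$, for all $j\le i$. If $j\le i$ and $n_i\le n<n_{i+1}$, then only $a_0,\dots,a_i$ can contain any of the first $g_\beta(n)$ values of $e_{\gamma_j}$. These sets have $n_i\le n$ elements in total.
\end{proof}

By thinning out the members of an almost disjoint family, we obtain an almost disjoint sequence $(d_\beta:\beta<\omega_1)$ of infinite subsets of $\omega$ such that $d_\beta$ is $\beta$-sparse for infinite $\beta$.

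Next we define $c(\alpha,\beta)\in2^{<\omega}$ for $\alpha<\beta<\omega_1$. This is a sparse variant of the usual construction of a strong colouring from $\mathsf{CH}$ (see \cite{G}). We write $a(i)$ for the $i$-th element of a set $a$ of ordinals. For finite $\beta$ put $c(\alpha,\beta)=\emptyset$. For infinite $\beta$ let $M_\beta$ be the first limit level of $L$ which contains $\beta$ and $c\res[\beta]^2$ and includes all earlier $M_{\beta'}$. We choose $c(\cdot,\beta)$ so that:
\begin{enumerate}
\item[(i)] $D_\beta=\{\alpha<\beta:c(\alpha,\beta)\ne\emptyset\}$ is $\beta$-sparse.
\item[(ii)] Whenever $k\ge1$, $\cX\in M_\beta$ is an infinite family of pairwise disjoint $k$-element subsets of $\beta$, and $\pi:k\to2^{<\omega}$, infinitely many $a\in\cX$ satisfy $c(a(i),\beta)=\pi(i)$ for all $i<k$.
\end{enumerate}
To do so, list each pair $(\cX,\pi)$ infinitely often and apply Fact \ref{fact:sparse}. Colour the chosen sets as prescribed, and use the colour $\emptyset$ elsewhere.

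\begin{lemma}\label{lem:pattern}
In $W$, let $\mathcal Y$ be an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$, and let $\pi:k\times k\to2^{<\omega}$. Then there are $a,b\in\mathcal Y$ with $\max a<\min b$ and $c(a(i),b(j))=\pi(i,j)$ for all $i,j<k$.
\end{lemma}

\begin{proof}
Let $\cX_0\subseteq\mathcal Y$ be countably infinite. Then $\cX_0\in L$, so we can pick $b\in\mathcal Y$ with $\bigcup\cX_0\subseteq b(0)$ and $\cX_0\in M_{b(0)}$. Put
\[
\cX_{j+1}=\{a\in\cX_j:\forall i<k\ c(a(i),b(j))=\pi(i,j)\}.
\]
By induction and (ii), each $\cX_j$ is infinite, and $\cX_j\in M_{b(j)}$ for $j<k$. Take any $a\in\cX_k$.
\end{proof}

\subsection{The coding forcings}

For $x\in2^\omega$, call $X\subseteq\omega_1$ \emph{$x$-homogeneous} if $c(\alpha,\beta)$ is an initial segment of $x$ for all $\alpha<\beta$ in $X$. For $y\subseteq\omega$ and $\beta<\omega_1$ let
\[
y^{[\beta]}=\{n:y\cap d_{\omega\cdot\beta+n}\text{ is infinite}\}.
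\]
Let $\psi(x,y)$ be the following statement:
\begin{quote}
For all $\beta<\beta'<\omega_1$, the sets $y^{[\beta]}$ and $y^{[\beta']}$ code wellorders, of order types $\nu<\nu'$, and $c(\nu,\nu')\subseteq x$.
\end{quote}
If $\omega_1=\omega_1^L$, then $c$ and $(d_\beta)$ are total functions which are $\Sigma_1$ over $HC$ without parameters. So $\psi$ is $\Pi_1$ over $HC$, and hence lightface $\Pi^1_2$. Clearly $\psi(x,y)$ implies that there is an uncountable $x$-homogeneous set.

We use two forcings, both of size at most $\aleph_1$.
\begin{itemize}
\item For uncountable $E\subseteq\omega_1$, the poset $\QQ(x,E)$ consists of the finite partial functions $p:E\to2$ such that $p^{-1}(1)$ is $x$-homogeneous. It is ordered by reverse inclusion.
\item For $Y\subseteq\omega_1$, the poset $\CC(Y)$ is the almost disjoint coding of Jensen and Solovay \cite{JS}. Conditions are pairs $(s,F)\in2^{<\omega}\times[Y]^{<\omega}$. We let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and $s'(m)=0$ whenever $|s|\le m<|s'|$ and $m\in\bigcup_{\xi\in F}d_\xi$. This poset is $\sigma$-centered. It adds a real $y$ such that $y\cap d_\xi$ is finite exactly when $\xi\in Y$.
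\end{itemize}

\begin{definition}
A \emph{coding iteration} is a finite support iteration $(\PP_\alpha:\alpha\le\lambda)$ over $W$, with $\lambda\le\kappa^+$, in which some stages are designated as \emph{colouring stages}. At a colouring stage $\alpha$ the iterand is $\QQ(\dot x_\alpha,E_\alpha)$, or its part below some condition, where $\dot x_\alpha$ is a $\PP_\alpha$-name for a real. All other iterands are forced to be $\sigma$-centered.
\end{definition}

\begin{theorem}\label{thm:coding}
Every coding iteration is ccc. In its generic extension, any real $x$ for which there is an uncountable $x$-homogeneous set equals $x_\alpha$ for some colouring stage $\alpha$.
\end{theorem}

\begin{proof}
Fix names for partitions of the $\sigma$-centered iterands into countably many centered pieces. Call $p$ \emph{determined} if the following holds for each $\alpha$ in its support. If $\alpha$ is a colouring stage, $p\res\alpha$ decides $p(\alpha)$ to be a finite function $p^\alpha$. Otherwise $p\res\alpha$ decides the piece containing $p(\alpha)$. Determined conditions are dense, by induction on the maximum of the support.

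Let $(p_\xi:\xi<\omega_1)$ be determined conditions. After thinning out we may assume the following.
\begin{itemize}
\item The supports form a $\Delta$-system with root $R$.
\item At each non-colouring stage in $R$, all $p_\xi$ use the same piece.
\item At each colouring stage $\alpha\in R$, the domains of the $p_\xi^\alpha$ form a $\Delta$-system with root $r_\alpha$, on which these functions agree.
\item The sets $b_\xi=\bigcup_\alpha(\dom p^\alpha_\xi\setminus r_\alpha)$, with $\alpha$ ranging over the colouring stages in $R$, are pairwise disjoint and of equal size.
\end{itemize}
Suppose $\xi\neq\eta$ and $b_\xi$ lies below $b_\eta$. We can build a common extension of $p_\xi$ and $p_\eta$ stage by stage, provided that:
\begin{itemize}
\item[$(\dagger)$] For each colouring stage $\alpha\in R$, each $\mu\in b_\xi\cap E_\alpha$ and each $\nu\in b_\eta\cap E_\alpha$, the condition $p_\xi\res\alpha$ forces $c(\mu,\nu)\subseteq\dot x_\alpha$.
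\end{itemize}
Indeed, at a colouring stage in $R$ we can then take $p_\xi^\alpha\cup p_\eta^\alpha$. If the $b_\xi$ are empty, $(\dagger)$ is vacuous. Otherwise Lemma \ref{lem:pattern}, applied to the constant pattern $\emptyset$, gives $\xi$ and $\eta$ satisfying $(\dagger)$. This proves the ccc.

Now suppose $p$ forces that $\dot X$ is uncountable and $\dot x$-homogeneous, and that $\dot x\ne\dot x_\alpha$ for every colouring stage $\alpha$. After extending $p$ and shrinking $\dot X$, we find $s\in2^{<\omega}$ such that $p\Vdash s\not\subseteq\dot x$ and, for each colouring stage $\alpha$,
\begin{equation}\label{eq:alt}
\text{either }\ p\res\alpha\Vdash s\subseteq\dot x_\alpha\quad\text{or}\quad p\Vdash\dot X\cap E_\alpha\text{ is countable}.
\end{equation}
If $p$ forces all the sets $\dot X\cap E_\alpha$ to be countable, this is immediate. Otherwise we may assume $p\Vdash\dot X\subseteq E_\alpha$ for one colouring stage $\alpha$, and we extend $p$ to decide an initial segment $s$ of $\dot x_\alpha$ which is not one of $\dot x$. Since $\dot x_\alpha$ is a $\PP_\alpha$-name, the first alternative holds for $\alpha$. The second holds for all other colouring stages, because the sets $E_\beta$ have countable pairwise intersections.

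Choose ordinals $\nu_\xi\ge\xi$ and determined conditions $p_\xi\le p$ forcing $\nu_\xi\in\dot X$. Thin out as before, now adding $\nu_\xi$ to $b_\xi$, and arrange that $\nu_\xi=b_\xi(i_0)$ for a fixed $i_0$. By the ccc and \eqref{eq:alt}, after discarding countably many $\xi$ we have, for each colouring stage $\alpha\in R$, that $\nu_\xi\in E_\alpha$ implies $p\res\alpha\Vdash s\subseteq\dot x_\alpha$.

Apply Lemma \ref{lem:pattern} to the pattern with value $s$ at $(i_0,i_0)$ and value $\emptyset$ elsewhere. The resulting $\xi$ and $\eta$ satisfy $(\dagger)$. A common extension of $p_\xi$ and $p_\eta$ forces $\nu_\xi,\nu_\eta\in\dot X$ and $c(\nu_\xi,\nu_\eta)=s\not\subseteq\dot x$. This is a contradiction.
\end{proof}

In particular, $\QQ(x,E_\alpha)$ is ccc at stage $\alpha$ of any coding iteration. Since $\{(\nu,1)\}$ is a condition for each $\nu\in E_\alpha$, some condition forces the generic $x$-homogeneous set $X$ to be uncountable.

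To \emph{code $x$} at stages $\alpha$ and $\alpha+1$ means the following. At stage $\alpha$ we force with $\QQ(x,E_\alpha)$ below such a condition. We then choose, for each $\beta<\omega_1$, a code $u_\beta\subseteq\omega$ for a wellorder of type $X(\beta)$. At stage $\alpha+1$ we force with $\CC(\{\omega\cdot\beta+n:n\notin u_\beta\})$. The generic real $y$ satisfies $y^{[\beta]}=u_\beta$ for all $\beta$. Thus $\psi(x,y)$ holds in all further extensions which preserve $\omega_1$.

\subsection{Coding preserves goodness}

If $\kappa>\omega_1$, the coding forcings preserve goodness by Lemma \ref{lem:forcing}(1). Sparseness was introduced for the case $\kappa=\omega_1$. Coding along a rapidly growing family in order to preserve its unboundedness goes back to Fleissner and Miller \cite{FlM}.

\begin{lemma}\label{lem:sparseforcing}
Assume $\omega_1=\omega_1^L$. Let $\PP$ be $\CC(Y)$, or the part of $\QQ(x,E)$ below some condition, and suppose $\PP$ is ccc. Then every $\vec g$-good set $S$ stays $\vec g$-good after forcing with $\PP$.
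\end{lemma}

\begin{proof}
For $p\in\QQ(x,E)$ let $1(p)=p^{-1}(1)$. For $p=(s,F)\in\CC(Y)$ let $1(p)=s^{-1}(1)$. For $q\le p$ put $u(q,p)=1(q)\setminus1(p)$. Both posets have the following two properties.
\begin{enumerate}
\item[(a)] For every $p$ and every finite $w\subseteq\omega_1$ there is $p'\le p$ such that $u(q,p)\cap w=\emptyset$ for all $q\le p'$.
\item[(b)] Let $N\prec H(\theta)$ be countable with $\PP\in N$, where $\theta$ is large, and let $\delta=N\cap\omega_1$. For every $p\in\PP$ there are $p_0\in\PP\cap N$ and finitely many $\delta$-sparse sets such that every $q\le p_0$ in $N$ for which $u(q,p_0)$ avoids these sets is compatible with $p$.
\end{enumerate}
For (a), extend $p$ by zeros. For (b) and $p\in\QQ(x,E)$, take $p_0=p\res\delta$ and the sets $D_\beta$ for $\beta\in1(p)\setminus\delta$. For (b) and $p=(s,F)\in\CC(Y)$, take $p_0=(s,F\cap\delta)$ and the sets $d_\beta$ for $\beta\in F\setminus\delta$.

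Let $(\dot O_{n,k})$ be a name for an array for $S$. Let $N$ be as in (b), containing this name and $S$. We show that $\delta$ is forced to serve the array. Fix $p\in\PP$, $z\in S$ and $m<\omega$. Let $p_0$ and the $\delta$-sparse sets $A_1,\dots,A_l$ be given by (b).

By a closure argument there is an infinite $\gamma<\omega_1$ with the following property, for all finite $w\subseteq\gamma$ and all $I$, $n$, $k$. If some $q\le p_0$ with $u(q,p_0)\cap w=\emptyset$ forces $I\subseteq\dot O_{n,k}$, then there is such a $q$ with $u(q,p_0)\subseteq\gamma$. We can take $\gamma\in N$.

Put $z'\in O'_{n,k}$ if there are conditions $q_i\le p_0$ and basic open sets $I_i\ni z'$, for $i\le n^2$, such that $q_i\Vdash I_i\subseteq\dot O_{n,k}$ and the sets $u(q_i,p_0)$ are pairwise disjoint subsets of $\{e_\gamma(j):j<k\}$. The sets $O'_{n,k}$ are open and increase with $k$. For $z'\in S$, property (a) and the choice of $\gamma$ let us choose the $q_i$ successively, and then $z'\in O'_{n,k}$ for all large $k$. So $(O'_{n,k})$ is an array for $S$. It belongs to $N$, so it is served by some $\eta<\delta$, and hence by $\delta$.

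Choose $n\ge\max(m,l)$ such that $z\in O'_{n,g_\delta(n)}$ and each of $A_1,\dots,A_l$ contains at most $n$ of the first $g_\delta(n)$ values of $e_\gamma$. By elementarity, the conditions $q_i$ witnessing $z\in O'_{n,g_\delta(n)}$ can be taken in $N$. There are $n^2+1$ disjoint sets $u(q_i,p_0)$, and at most $ln\le n^2$ points to avoid. So some $u(q_i,p_0)$ avoids $A_1\cup\dots\cup A_l$. Then $q_i$ is compatible with $p$, and it forces $z\in\dot O_{n,g_\delta(n)}$.
\end{proof}

\section{A Model of $\fb<\fa$ with a $\Pi^1_2$ Tight Mad Family}

We now prove Theorem \ref{thm:B}, using a coding iteration of length $\kappa^+$ over $W$. Let $W_\alpha$ denote the extension after $\alpha$ stages. All iterands will have size at most $\kappa$, so $\fc\le\kappa$ holds in $W_\alpha$ for $\alpha<\kappa^+$. Every set of at most $\kappa$ reals of the final model lies in one of these $W_\alpha$.

\subsection{The iteration}

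If $\kappa=\omega_1$, put $\alpha_0=0$ and $\vec f=\vec g$. If $\kappa>\omega_1$, put $\alpha_0=\kappa$, use Hechler forcing for strictly increasing functions at the first $\kappa$ stages, and let $\vec f$ be the sequence of Hechler reals. In both cases $\vec f$ is $\le^*$-increasing and unbounded in $W_{\alpha_0}$. Goodness refers to $\vec f$ from now on.

Fix a recursive injective coding $\code{i,x_0,\dots,x_n}$ of finite sequences of reals, tagged by $i<2$, by single reals. Wellorder the reals of the final model by $\trianglelefteq$ as follows. First compare the least stages at which they appear, and then compare their least nice names in a fixed wellorder from $W$. The restriction of $\trianglelefteq$ to $W_\alpha$ belongs to $W_\alpha$.

The stages from $\alpha_0$ on are divided into blocks $[\omega\cdot\iota,\omega\cdot\iota+\omega)$. The first stage of block $\iota$ adds a set $a_\iota\subseteq\omega$. In $W_\alpha$, let $\cF_\alpha$ be the filter generated by the complements of the sets $a_\iota$ added before stage $\alpha$. Block $\iota$ consists of the following steps.
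\begin{enumerate}
\item At stage $\omega\cdot\iota$ we force with $\MM(\cF_{\omega\cdot\iota})$, and $a_\iota$ is the generic set. (This is Hechler's way of adding a mad family \cite{H}.)
\item At the next stage $\alpha$, the bookkeeping provides an infinite almost disjoint family $\cB\in W_\alpha$. We force with $\MM(\cU)$, where $\cU$ is given by Theorem \ref{thm:destroy} for $\cB$ and $\cF_\alpha$.
\item Next, the bookkeeping provides a set $H\subseteq\omega^\omega$ of size less than $\kappa$. We dominate $H$ using the $\sigma$-centered poset $\omega^{<\omega}\times[H]^{<\omega}$ with the Hechler order.
\item Next, the bookkeeping provides two reals, which we list as $x\trianglelefteq x'$. We use two stages to code $\code{1,x,x'}$.
\item The remaining stages are used in pairs. With the $n$-th pair we code
\[
\code{0,a_\iota,y^\iota_0,\dots,y^\iota_{n-1}},
\]
and $y^\iota_n$ is the witness to $\psi$ which this adds.
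\end{enumerate}
Since $2^\kappa=\kappa^+$ in $W$, we can arrange that every infinite almost disjoint family of size at most $\kappa$, every subset of $\omega^\omega$ of size less than $\kappa$, and every pair of reals of the final model is treated in some block.

By genericity, $a_\iota$ is infinite, it is almost disjoint from the earlier sets, and it does not almost include any member of $\cF_{\omega\cdot\iota}$. So each $\cF_\alpha$ is a filter, and the $a_\iota$ form an almost disjoint family $\cA$. Step 2 requires $\cF_\alpha$ to be good. We verify this by induction, along with the definition of the iteration.

\begin{lemma}\label{lem:invariant}
For $\alpha_0\le\alpha<\kappa^+$, the filter $\cF_\alpha$ is good in $W_\alpha$.
\end{lemma}

\begin{proof}
The filter $\cF_{\alpha_0}$ is countable and $\vec f$ is unbounded in $W_{\alpha_0}$, so $\cF_{\alpha_0}$ is good.

\emph{Successor stages.} The set $\cF_\alpha$ stays good in $W_{\alpha+1}$. For steps 1 and 2 this follows from Lemma \ref{lem:forcing}(2), since $\cF_\alpha\times\cF_\alpha$ and $\cU\times\cF_\alpha$ are good. For step 3 it follows from Lemma \ref{lem:forcing}(1). For steps 4 and 5 it follows from Lemma \ref{lem:forcing}(1) if $\kappa>\omega_1$, and from Lemma \ref{lem:sparseforcing} if $\kappa=\omega_1$. Now $\cF_{\alpha+1}$ is the upward closure of $\cF_\alpha$ or, in step 1, of $\{F\setminus a_\iota:F\in\cF_\alpha\}$. So it is good.

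\emph{Limits of countable cofinality.} Let $(\beta_j:j<\omega)$ be increasing and cofinal in $\alpha$, with $\beta_0\ge\alpha_0$. The filter $\cF_\alpha$ is the upward closure of $S=\bigcup_j\cF_{\beta_j}$, so it suffices to show that $S$ is good.

Let $(\dot O_{n,k})$ be a name for an array for $S$. In $W_{\beta_j}$, let $O^j_{n,k}$ be the union of all $I$ such that some condition of the quotient $\PP_\alpha/\PP_{\beta_j}$ forces $I\subseteq\dot O_{n,k}$. This is an array for $\cF_{\beta_j}$, so it is served by some $\xi_j$. Let $\xi=\sup_j\xi_j<\kappa$.

Suppose that in $W_\alpha$ some $z\in S$ lies outside $O_{n,f_\xi(n)}$ for all $n\ge m$. Choose $j$ such that $z\in\cF_{\beta_j}$ and this statement is forced by a condition of the generic filter which lies in $\PP_{\beta_j}$. Then the whole quotient forces it over $W_{\beta_j}$. So $z\notin O^j_{n,f_\xi(n)}$ for all $n\ge m$, contrary to the choice of $\xi_j$.

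\emph{Limits of uncountable cofinality.} We apply Lemma \ref{lem:criterion} to $\cF_\alpha\times\cF_\alpha$. Let each $Z_n$ be accepted by all its members. The sequence $(Z_n)$ appears before stage $\alpha$. So there are blocks $\iota_0<\iota_1<\cdots$ below $\alpha$ with $(Z_n)\in W_{\omega\cdot\iota_0}$.

For each $F\in\cF_{\omega\cdot\iota_j}$, the pair $(F,F)$ accepts $Z_n$. By the genericity of $a_{\iota_j}$, there is $(s,t)\in Z_n$ with $s\cup t\subseteq a_{\iota_j}\setminus n$. Let $h(n)$ be so large that $Z_n\res h(n)$ contains such a pair for every $j\le n$. Every member of $\cF_\alpha$ almost includes some $a_{\iota_j}$. Hence every member of $\cF_\alpha\times\cF_\alpha$ accepts $Z_n\res h(n)$ for all large $n$.

Finally, $h$ belongs to an earlier model, in which $\vec f$ is unbounded by the inductive hypothesis. So for some $\xi$ we have $f_\xi(n)\ge h(n)$ for infinitely many $n$. Thus $\cF_\alpha\times\cF_\alpha$ is good, and so is its projection $\cF_\alpha$.
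\end{proof}

\subsection{The final model}

From now on we work in $W_{\kappa^+}$. By Theorem \ref{thm:coding} it is a ccc extension of $W$, so it has the cofinalities of $L$. The same theorem shows that $\exists y\,\psi(x,y)$ holds exactly for the reals $x$ coded in steps 4 and 5.

\begin{lemma}
We have $\fb=\kappa$ and $\fa=\fc=\kappa^+$. The wellorder $\trianglelefteq$ is $\Delta^1_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:invariant}, $\vec f$ is unbounded in each $W_\alpha$ with $\alpha_0\le\alpha<\kappa^+$, and hence in the final model. Together with step 3, this gives $\fb=\kappa$. Step 2 gives $\fa\ge\kappa^+$, and counting names gives $\fc\le\kappa^+$. Finally, $x\trianglelefteq x'$ holds if and only if $\exists y\,\psi(\code{1,x,x'},y)$. A $\Sigma^1_3$ linear order of all the reals is $\Delta^1_3$.
\end{proof}

Step 5 provides a \emph{unique} witness for each member of $\cA$, because every $y_n^\iota$ is itself pinned down by the next code. A sequence of witnesses of this kind is used under $\mathsf{BPFA}$ in \cite{FSW}. Identify each $w\in2^\omega$ recursively with a sequence $((w)_n:n<\omega)$ of reals. Let $w_\iota$ correspond to $(y^\iota_n:n<\omega)$.

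\begin{lemma}\label{lem:graph}
The set $\Gamma$ of all pairs $(a_\iota,w_\iota)$ is lightface $\Pi^1_2$.
\end{lemma}

\begin{proof}
We claim that $(a,w)\in\Gamma$ if and only if
\[
\forall n\ \psi\bigl(\code{0,a,(w)_0,\dots,(w)_{n-1}},(w)_n\bigr).
\]
Members of $\Gamma$ satisfy this by construction. Conversely, if $(a,w)$ satisfies it, then each real $\code{0,a,(w)_0,\dots,(w)_{n-1}}$ was coded in step 5 of a block $\iota$ with $a_\iota=a$. There is only one such block. Therefore $(w)_n=y^\iota_n$ for all $n$.
\end{proof}

It remains to write $w_\iota$ into $a_\iota$. We use T\"ornquist's device of splitting each member in two (\cite{T}, see also \cite{FKLM}), modified so that tightness is retained. For infinite $a\subseteq\omega$ and $w\in2^\omega$ let
\[
a*w=\{(a(3k),0),\ (a(3k+1),1),\ (a(3k+2),w(k)):k<\omega\}.
\]
For $b\subseteq\omega\times2$ let $\bar b=\{(m,1-i):(m,i)\in b\}$. Then $a*w$ and $\overline{a*w}$ partition $a\times2$. So
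\[
\cA^*=\{a*w,\ \overline{a*w}:(a,w)\in\Gamma\}
\]
is an infinite almost disjoint family on $\omega\times2$.

\begin{lemma}
The family $\cA^*$ is tight and lightface $\Pi^1_2$.
\end{lemma}

\begin{proof}
The set of all $b$ of the form $a*w$ is arithmetical, and $(a,w)$ is uniformly recursive in $a*w$. Now $b\in\cA^*$ if and only if $b$ or $\bar b$ has this form and the corresponding pair lies in $\Gamma$. This is $\Pi^1_2$ by Lemma \ref{lem:graph}.

Let $X_n\subseteq\omega\times2$, $n<\omega$, be sets outside $\cI(\cA^*)$. Since $a\times2\in\cI(\cA^*)$ for each $a\in\cA$, there is $i_n<2$ such that $X_n'=\{m:(m,i_n)\in X_n\}$ is outside $\cI(\cA)$. Choose a block $\iota$ with $(X_n':n<\omega)\in W_{\omega\cdot\iota}$.

Each $X'_n$ has infinite intersection with each member of $\cF_{\omega\cdot\iota}$. So any condition of $\MM(\cF_{\omega\cdot\iota})$ can be extended, first to a stem whose size is congruent to $i_n$ modulo $3$, and then by an element of $X_n'$. By genericity, $a_\iota(3k+i_n)\in X_n'$ for infinitely many $k$. Therefore $a_\iota*w_\iota$ has infinite intersection with every $X_n$.
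\end{proof}

Transferring $\cA^*$ to $\omega$ by a recursive bijection completes the proof of Theorem \ref{thm:B}. \qed

\medskip
The complexity cannot be lowered. This follows from Raghavan's result \cite{R} that tight families contain no perfect sets, whose short proof we include.

\begin{fact}\label{fact:optimal}
If $\fa>\aleph_1$, then no tight mad family is $\mathbf\Sigma^1_2$.
\end{fact}

\begin{proof}
By the Mansfield--Solovay theorem, a $\mathbf\Sigma^1_2$ set of size greater than $\aleph_1$ includes a perfect set. So suppose a tight family $\cB$ includes the set of branches of a perfect tree $T\subseteq2^{<\omega}$. For $t\in T$ let $X_t\subseteq\omega$ be the union of the branches through $t$, viewed as subsets of $\omega$. Then $X_t\notin\cI(\cB)$. Hence some $b\in\cB$ has infinite intersection with every $X_t$.

Start with $t_0\in T$ which is not an initial segment of $b$. Given $t_i$, pick $m\in b\cap X_{t_i}$ with $m\ge|t_i|$, and extend $t_i$ to $t_{i+1}\in T$ with $t_{i+1}(m)=1$. The resulting branch is a member of $\cB$, different from $b$, which has infinite intersection with $b$. This is a contradiction.
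\end{proof}

\subsection{Open questions}

Theorem \ref{thm:destroy} needs $\fc\le\kappa$, and our iteration adds Cohen reals cofinally often. The method therefore leaves two problems open.

\begin{question}
Is $\fb^+<\fa$ consistent with the existence of a $\Pi^1_2$ tight mad family?
\end{question}

\begin{question}
Is $\mathfrak d<\fa$ consistent with the existence of a $\Pi^1_2$ tight mad family?
\end{question}

\end{document}
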